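\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumitem,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Grassmannian semitorsors and parallel projections]
{Grassmannian semitorsors\\ and parallel projections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bertram and Kinyon proved that each pair $(a,b)$ of submodules of a module
turns its Grassmannian into a semitorsor, by means of a quintary map $\Gamma$
which is symmetric under the Klein $4$-group and extends a product defined by
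projectors. We give a simpler proof. Each submodule defines a \emph{parallel
projection} from any coset of $a$ to any coset of $b$, and $\Gamma$ is the
composition of three such relations. The para-associative law is therefore
inherited from composition of relations, for every position of $a$ and $b$.
\end{abstract}

\maketitle

\section*{Introduction}

Why is the product of an associative geometry associative? In \cite{BeKi10},
Bertram and Kinyon attach to five submodules $x,a,y,b,z$ of a module $W$ a
sixth one, $\Gamma(x,a,y,b,z)$. Their main theorem (\cite{BeKi10},
Theorem 2.3) says that $\Gamma$ extends a partial product defined by
projectors, that it is symmetric under the Klein $4$-group, and that for fixed
$(a,b)$ the product $(xyz):=\Gamma(x,a,y,b,z)$ obeys the
\emph{para-associative law}
\[
(xu(yvz))=(x(vyu)z)=((xuy)vz). \tag{PA}
\]
A set with such a product is called a \emph{semitorsor}. When $W=a\oplus b$,
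there is a good reason for (PA): submodules are relations between $a$ and $b$,
and $(xyz)$ is the composite $zy\inv x$. For other pairs $(a,b)$, the law has
been established by computing the nested products and comparing them. We show
that the reason valid for $W=a\oplus b$ is in fact valid for all pairs.

\subsection{Parallel projections}
Take an affine subspace $A$ parallel to $a$ and an affine subspace $B$ parallel
to $b$. Starting at $p\in A$, move along $x$ to a point $r\in B$, back along
$y$ to a point $s\in A$, and along $z$ to a point $q\in B$. The vectors $q-p$
so obtained, as $A$ and $B$ vary, are exactly the elements of
$\Gamma(x,a,y,b,z)$. Thus projection along $(xyz)$ is the composite of
projection along $x$, reversed projection along $y$, and projection along $z$
(Lemma \ref{lem:proj}). A submodule is determined by its projections, and (PA)
follows. The Klein $4$-group acts by renaming the four points $p,r,s,q$.

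The full theorem is stated and proved in Chapter 1 (Theorem \ref{thm:main}),
without using any result from the literature. Chapter 2 shows that the torsors
and associative pairs of \cite{BeKi10} can be read off from the same
projections.

\subsection{Earlier work}
The proof in \cite{BeKi10} expands two of the nested products in (PA), each as
a set described by four auxiliary variables and five conditions, and matches
them by a change of variables. Bertram carried this computation over to
arbitrary groups (\cite{Be12}, Theorem 3.1). The simplest proof known to us is
his later one (\cite{Be14}, Theorem 2.1), which uses Kock's \emph{pregroupoids}
\cite{Ko05}. On that route, one describes $(xyz)$ through the partial operation
$\xi-\eta+\zeta$ on $W$, defined when $\xi-\eta\in a$ and $\eta-\zeta\in b$; one
checks (PA) for this operation, including the agreement of the three domains of
definition; and one lifts the law from elements to subsets. The proof below
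needs no partial operation and never describes the elements of a nested
product. Its only verification concerns a single product $(xyz)$, and consists
in rereading the definition. The symmetry and the projector formulas also come
from the definition, so the list of equivalent descriptions of $\Gamma$ in
\cite{BeKi10}, Lemma 2.2, is not needed.

Several ingredients are old. The semitorsor of binary relations is due to
Vagner \cite{Va66}, and the case $W=a\oplus b$ of Lemma \ref{lem:proj} is
essentially Lemma 2.1 of \cite{BeKi10}. The four-point figure below is the
Wheatstone bridge; as an operation on five binary relations it is one of
J\'onsson's $Q$-operations (\cite{Jo91}; see \cite{SV}), and graphs labelled by
equivalence relations are a standard tool for lattices of submodules
\cite{Ha85}. Representing subsets of a group or groupoid by binary relations is
an idea in the tradition of Cayley's theorem, see J\'onsson and Tarski
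\cite{JT52}. The step we have not found elsewhere is the restriction of these
relations to pairs of cosets, which reduces arbitrary pairs $(a,b)$ to ordinary
composition.

\begin{notation}
We fix a right module $W$ over a unital ring $\bB$ and write $\cX$ for the set
of its submodules. For $x\in\cX$ and $p,q\in W$, we write $p\equiv_x q$ if
$q-p\in x$. If $W=x\oplus a$, we write $x\top a$, and $P^a_x$ is the projector
with image $x$ and kernel $a$. For relations $f\subset A\times B$ and
$g\subset B\times C$, the relation $gf\subset A\times C$ is ``first $f$, then
$g$'', and $f\inv\subset B\times A$ is the reverse of $f$. Composition is
associative, $(gf)\inv=f\inv g\inv$, and $(f\inv)\inv=f$.
\end{notation}

\section{Grassmannian semitorsors}

\subsection{The product map}

\begin{definition}[\cite{BeKi10}, \S2.3]
For $x,a,y,b,z\in\cX$, the set $\Gamma(x,a,y,b,z)$ consists of all
$\omega\in W$ such that
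\begin{equation}\label{eq:def}
\omega=\alpha+\zeta=\alpha+\eta+\beta=\xi+\beta
\end{equation}
for some $\xi\in x$, $\alpha\in a$, $\eta\in y$, $\beta\in b$, $\zeta\in z$.
\end{definition}

The equations are linear and homogeneous, so this set is a submodule. They say
that three paths from $p$ to $q$ in the following figure have the same sum:
\begin{center}
\begin{picture}(160,100)(-10,-10)
\put(10,40){\line(2,1){60}}
\put(10,40){\line(2,-1){60}}
\put(70,70){\line(2,-1){60}}
\put(70,10){\line(2,1){60}}
\put(70,10){\line(0,1){60}}
\put(10,40){\circle*{4}}
\put(70,70){\circle*{4}}
\put(70,10){\circle*{4}}
\put(130,40){\circle*{4}}
\put(-3,38){$p$}
\put(67,76){$r$}
\put(67,-2){$s$}
\put(136,38){$q$}
\put(33,60){$x$}
\put(33,14){$a$}
\put(74,38){$y$}
\put(101,60){$b$}
\put(101,14){$z$}
\end{picture}
\end{center}

\begin{lemma}\label{lem:bridge}
For $p,q\in W$, we have $q-p\in\Gamma(x,a,y,b,z)$ if and only if there are
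$r,s\in W$ with
\begin{equation}\label{eq:bridge}
p\equiv_x r\equiv_y s\equiv_z q,\qquad p\equiv_a s,\qquad r\equiv_b q .
\end{equation}
\end{lemma}

\begin{proof}
Given \eqref{eq:def} with $\omega=q-p$, put $r=p+\xi$ and $s=p+\alpha$. Then
\[
\xi=r-p,\quad \alpha=s-p,\quad \eta=r-s,\quad \beta=q-r,\quad \zeta=q-s,
\]
which gives \eqref{eq:bridge}. Conversely, given \eqref{eq:bridge}, these five
differences lie in $x,a,y,b,z$ respectively, and each sum in \eqref{eq:def}
telescopes to $q-p$.
\end{proof}

\subsection{Composition of parallel projections}

Fix $a,b\in\cX$ and write $(xyz):=\Gamma(x,a,y,b,z)$.

\begin{definition}
Let $A$ be a coset of $a$ and $B$ a coset of $b$. The \emph{parallel projection
from $A$ to $B$ along $x\in\cX$} is the relation
\[
\rho_{AB}(x):=\{(p,q)\in A\times B \mid p\equiv_x q\}.
\]
\end{definition}

\begin{lemma}\label{lem:proj}
A submodule $x$ is determined by the family of all $\rho_{AB}(x)$, and for all
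$x,y,z\in\cX$ and all $A,B$,
\begin{equation}\label{eq:rho}
\rho_{AB}\bigl((xyz)\bigr)=\rho_{AB}(z)\,\rho_{AB}(y)\inv\rho_{AB}(x).
\end{equation}
\end{lemma}

\begin{proof}
The sets $A\times B$ cover $W\times W$, so the family determines the relation
$\equiv_x$, and hence $x$. For $(p,q)\in A\times B$, the last two conditions in
\eqref{eq:bridge} mean that $s\in A$ and $r\in B$. So \eqref{eq:bridge} says
that $(p,r)\in\rho_{AB}(x)$, $(s,r)\in\rho_{AB}(y)$ and
$(s,q)\in\rho_{AB}(z)$. This is \eqref{eq:rho}.
\end{proof}

\subsection{The theorem of Bertram and Kinyon}

\begin{theorem}\label{thm:main}
The map $\Gamma:\cX^5\to\cX$ has the following properties.
\begin{enumerate}[label=\emph{(}\arabic*\emph{)},leftmargin=*]
\item \emph{Symmetry under the Klein $4$-group:}
\begin{align*}
\Gamma(x,a,y,b,z)&=\Gamma(z,b,y,a,x), \tag{a}\\
\Gamma(x,a,y,b,z)&=\Gamma(a,x,y,z,b). \tag{b}
\end{align*}
\item \emph{Semitorsor property:} for every pair $(a,b)\in\cX^2$, the product
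$(xyz)=\Gamma(x,a,y,b,z)$ satisfies \emph{(PA)}. If $\cX_{ab}$ denotes the
resulting semitorsor, then $\cX_{ba}$ is its opposite, and $\cX_{aa}$ is
commutative.
\item \emph{Extension of the product defined by projectors:}
\[
\Gamma(x,a,y,b,z)=
\begin{cases}
(P^a_x-P^z_b)(y) & \text{if } x\top a \text{ and } z\top b,\\
(1-P^x_aP^b_y)(z) & \text{if } x\top a \text{ and } y\top b,\\
(1-P^z_bP^a_y)(x) & \text{if } y\top a \text{ and } z\top b.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Use Lemma \ref{lem:bridge} and the two reflections of the figure.
Exchanging $r$ and $s$ in \eqref{eq:bridge} exchanges $x$ with $a$ and $b$ with
$z$, which gives (b). Exchanging $p$ with $q$ and $r$ with $s$ exchanges $x$
with $z$ and $a$ with $b$. This gives (a), since a submodule contains $q-p$ if
and only if it contains $p-q$.

(2) Write $\bar x$ for $\rho_{AB}(x)$. By \eqref{eq:rho}, the three terms of
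(PA) are sent by $\rho_{AB}$ to
\[
(\bar z\,\bar v\inv\bar y)\,\bar u\inv\bar x,\qquad
\bar z\,(\bar u\,\bar y\inv\bar v)\inv\bar x,\qquad
\bar z\,\bar v\inv(\bar y\,\bar u\inv\bar x).
\]
Each of these is $\bar z\,\bar v\inv\bar y\,\bar u\inv\bar x$. This holds for
all $A,B$, so the three terms are equal by Lemma \ref{lem:proj}. The statements
on $\cX_{ba}$ and $\cX_{aa}$ follow from (a).

(3) By cancellation, the system \eqref{eq:def} is equivalent to
\begin{equation}\label{eq:triangles}
\eta=\xi-\alpha,\qquad \zeta=\eta+\beta,
\end{equation}
together with $\omega=\xi+\beta$; and then also $\omega=\zeta+\alpha$.

If $x\top a$ and $z\top b$, each $\eta\in y$ extends to exactly one solution of
\eqref{eq:triangles}. It has $\xi=P^a_x\eta$ and $\beta=-P^z_b\eta$, so
$\omega=(P^a_x-P^z_b)\eta$.

If $x\top a$ and $y\top b$, each $\zeta\in z$ extends to exactly one solution of
\eqref{eq:triangles}. It has $\eta=P^b_y\zeta$ and $\alpha=-P^x_a\eta$, so
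$\omega=(1-P^x_aP^b_y)\zeta$.

The third formula follows from the second by (a).
\end{proof}

\begin{remark}
The operators in (3) are $M_{xabz}$, $L_{xayb}$ and $R_{aybz}$ of
\cite{BeKi10}, \S1.2. They define the partial product of that paper, the first
one under the extra assumption that $a$ and $b$ have a common complement. So
(3) contains the extension statement of \cite{BeKi10}, Theorem 2.3. It also
shows that the three definitions agree wherever they overlap.
\end{remark}

\section{Torsors, associative pairs and linear relations}

We keep $(a,b)$ fixed. Nothing in this chapter is needed for Theorem
\ref{thm:main}.

\subsection{Torsors and associative pairs}

Let $C_a:=\{x\in\cX\mid x\top a\}$ and $C_{ab}:=C_a\cap C_b$. A \emph{torsor}
is a semitorsor in which $(yyz)=z=(zyy)$. The next theorem recovers, without
operator calculations, Theorem 1.2(i) and the corresponding parts of Theorems
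1.3 and 1.5 of \cite{BeKi10}.

\begin{theorem}
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item We have $(C_b\,C_a\,C_b)\subset C_b$ and $(C_a\,C_b\,C_a)\subset C_a$.
\item The set $C_{ab}$ is a torsor. For $y\in C_{ab}$, the product $xz:=(xyz)$
makes $\cX$ a monoid with unit $y$, having $C_{ab}$ as a subgroup. In
particular, this group has commuting left and right actions on $\cX$.
\item If $a\top b$, then $C_b\cong\Hom_\bB(a,b)$ and $C_a\cong\Hom_\bB(b,a)$,
and the products in \emph{i)} become $(X,Y,Z)\mapsto ZYX$ and
$(X,Y,Z)\mapsto XYZ$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $x\top b$ if and only if each coset of $x$ meets each coset of $b$ in
exactly one point, that is, if and only if every $\rho_{AB}(x)$ is a map
$A\to B$. In the same way, $x\top a$ if and only if every $\rho_{AB}(x)\inv$ is
a map $B\to A$.

(i) A composite of maps is a map. Apply this to \eqref{eq:rho} and to its
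reverse.

(ii) The set $C_{ab}$ is stable by (i). If $y\in C_{ab}$, every $\rho_{AB}(y)$
is a bijection, so $(yyz)=z=(zyy)$ for all $z\in\cX$ by Lemma \ref{lem:proj}.
The rest follows from (PA); the inverse of $x\in C_{ab}$ is $(yxy)$.

(iii) Take $A=a$ and $B=b$. The isomorphism $a\times b\to W$,
$(p,q)\mapsto q-p$, shows that $\rho_{ab}$ is a bijection from $\cX$ onto the
set of linear relations between $a$ and $b$. It sends $C_b$ onto the linear
maps $a\to b$, and $C_a$ onto the reverses of linear maps $b\to a$. The two
formulas are \eqref{eq:rho} and its reverse.
\end{proof}

\subsection{Imbedding into linear relations}

The single projection $\rho_{ab}(x)$ sees only $x\cap(a+b)$, which is why other
cosets were needed. They can be assembled into one linear relation. Thus the
semitorsors of arbitrary pairs are subsemitorsors of those of transversal
pairs.

\begin{theorem}
For $x\in\cX$, define a linear relation between $a\oplus W$ and $b\oplus W$ by
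\[
\hat x:=\bigl\{\bigl((\alpha,w),(\beta,w)\bigr)\bigm|
\alpha\in a,\ \beta\in b,\ w\in W,\ w+\beta-\alpha\in x\bigr\}.
\]
Then $x\mapsto\hat x$ is injective, and it sends $(xyz)$ to
$\hat z\,\hat y\inv\hat x$.
\end{theorem}

\begin{proof}
We have $w\in x$ if and only if $((0,w),(0,w))\in\hat x$, whence injectivity.
The relations $\hat x$ leave the coordinate $w$ unchanged. For fixed $w$, the
identification $\beta\mapsto w+\beta$ of $b$ with $w+b$ turns $\hat x$ into
$\rho_{a,w+b}(x)$. Now apply \eqref{eq:rho}.
\end{proof}

\section{Further topics}

\subsubsection*{(1) Non-commutative groups}
Let $a,b$ be subgroups of an arbitrary group, written additively. For subsets
$x,y,z$, Bertram \cite{Be12} defines $(xyz)$ as the set of all $\omega$ such
that $\omega+\beta\in x$, $\alpha+\omega+\beta\in y$ and $\alpha+\omega\in z$
for some $\alpha\in a$, $\beta\in b$. For left cosets $A$ of $a$ and $B$ of $b$,
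put
\[
\rho_{AB}(x):=\{(p,q)\in A\times B\mid -p+q\in x\}.
\]
With $\omega=-p+q$, $r=q+\beta$ and $s=p-\alpha$, the three conditions read
$-p+r\in x$, $-s+r\in y$ and $-s+q\in z$. Hence Lemma \ref{lem:proj} still
holds, and with it the law (PA) for this product (\cite{Be12}, Theorem 3.1).

\subsubsection*{(2) Semi-pregroupoids}
Our argument uses differences of points in a group. Theorem 2.1 of \cite{Be14}
applies to arbitrary semi-pregroupoids, where these are not available, and we
make no claim to simplify it in that generality.

\begin{thebibliography}{BeKi10}

\bibitem[Be12]{Be12}
W. Bertram, \emph{The projective geometry of a group}, arXiv:1201.6201.

\bibitem[Be14]{Be14}
W. Bertram, \emph{Universal associative geometry}, arXiv:1406.1692.

\bibitem[BeKi10]{BeKi10}
W. Bertram and M. Kinyon, \emph{Associative geometries. I: Torsors, linear
relations and Grassmannians}, J. Lie Theory \textbf{20} (2010), 215--252;
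arXiv:0903.5441.

\bibitem[Ha85]{Ha85}
M. Haiman, \emph{Proof theory for linear lattices}, Adv. Math. \textbf{58}
(1985), 209--242.

\bibitem[Jo91]{Jo91}
B. J\'onsson, \emph{The theory of binary relations}, in: Algebraic Logic
(Budapest, 1988), North-Holland, Amsterdam, 1991, 245--292.

\bibitem[JT52]{JT52}
B. J\'onsson and A. Tarski, \emph{Boolean algebras with operators. II},
Amer. J. Math. \textbf{74} (1952), 127--162.

\bibitem[Ko05]{Ko05}
A. Kock, \emph{Pregroupoids and their enveloping groupoids},
arXiv:math/0502075.

\bibitem[SV]{SV}
V. Stebletsova and Y. Venema, \emph{Q-algebras},
\url{https://staff.fnwi.uva.nl/y.venema/papers/Q.pdf}.

\bibitem[Va66]{Va66}
V. V. Vagner, \emph{On the algebraic theory of coordinate atlases} (Russian),
Trudy Sem. Vektor. Tenzor. Anal. \textbf{13} (1966), 510--563.

\end{thebibliography}

\end{document}
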